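\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gen}{gen}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathbb H}
\newcommand{\fs}{\mathfrak s}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}

\title{Motivic genus and motivic equivalence via hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $\ne 2$. Let $h$ be a quadratic form over $k$, or a
hermitian form over a quadratic field extension or a quaternion division algebra, of even rank
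$n\ge 6$ and Witt index at least $(n-1)/3$. We show that the simply connected group of $h$ is
determined among its inner forms by its $k$-rank and its generic maximal torus. Hence its
motivic genus is a single point, whatever the anisotropic kernel. This confirms for these groups
the finiteness expected by Chernousov, Rapinchuk and Rapinchuk~\cite[\S 8.4]{CRR}. We also settle
the corresponding finiteness question for motives of quadrics: for every even $n\ge 8$, over a
suitable field, infinitely many pairwise non-isomorphic smooth quadrics in $\mathbb P^{n-1}$ have
the same Chow motive.
\end{abstract}

\maketitle

Our results are the two theorems below.

\begin{thm}\label{th:tori}
Let $k$ be a field of characteristic $\ne 2$. Let $h$ be a non-degenerate hermitian form of even
rank $n\ge 6$ over an algebra $C$ with its standard involution, and let $G$ be the corresponding
simply connected group, in one of the following cases:\\
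\indent$\bullet$ $C=k$, and $G=\Spin(h)$ is of type $D_{n/2}$;\\
\indent$\bullet$ $C$ is a quadratic field extension of $k$, and $G=\SU(h)$ is of type
${}^2\!A_{n-1}$;\\
\indent$\bullet$ $C$ is a quaternion division algebra over $k$, and $G=\Sp(h)$ is of type $C_n$.\\
Suppose that the Witt index $w$ of $h$ satisfies $3w\ge n-1$. Let $T\subset G_K$ be the generic
maximal torus of $G$. If $G'$ is an inner $k$-form of $G$ of the same $k$-rank, and $T$ is
$K$-isomorphic to a maximal torus of $G'_K$, then $G'\cong G$ over $k$.
\end{thm}

\begin{thm}\label{th:motives}
Let $k_0$ be a field of characteristic $\ne 2$, let $\nu$ be an anisotropic Pfister form over
$k_0$, for example $\nu=\la 1\ra$, and let $n\ge 8$ be even. There are a field $k\supset k_0$ and
non-degenerate $n$-dimensional quadratic forms $h_1,h_2,\ldots$ over $k$ such that\\
\indent$\bullet$ the forms $\nu\otimes h_i$ are pairwise non-similar;\\
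\indent$\bullet$ their anisotropic parts have dimension $8\dim\nu$;\\
\indent$\bullet$ they have the same Witt index over every extension of $k$.\\
Consequently, the quadrics $\nu\otimes h_i=0$ are pairwise non-isomorphic, and their integral Chow
motives are all isomorphic.
\end{thm}

Following~\cite{CRR}, the {\it genus} $\gen_k(G)$ is the set of isomorphism classes of inner
$k$-forms of $G$ with the same isomorphism classes of maximal $k$-tori as $G$. The {\it motivic
genus}, proposed by Merkurjev, consists of those $G'$ for which $G'_F\in\gen_F(G_F)$ for all
fields $F\supset k$.

\begin{cor*}
Let $G$ be as in Theorem~\ref{th:tori}. Then the motivic genus of $G$ has exactly one element. If
$k$ is finitely generated and $F$ is a field of rational functions over $k$ in more than $\dim G$
variables, then $\gen_F(G_F)$ also has exactly one element.
\end{cor*}

The hypothesis on $w$ does not restrict the anisotropic kernel: any form of even rank $N$
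satisfies it after adding $N-1$ hyperbolic planes. If $k$ has finite $u$-invariant, it holds for
all forms of rank $n\ge 3u(k)$.

The motivic genus is expected to be finite for every absolutely almost simple group, at least in
good characteristic~\cite[\S 8.4]{CRR}. The cases recorded there are inner type $A$, type $G_2$,
and spinor groups of odd-dimensional forms. The last case is deduced from Izhboldin's
theorem~\cite{I1} that motivically equivalent forms of odd dimension are similar. The same holds
in dimension at most $7$~\cite{I1}, while non-similar motivically equivalent pairs exist from
dimension $8$ on~\cite{Ho,I2}. Thus Theorem~\ref{th:motives} determines exactly the dimensions
in which a motivic equivalence class can contain infinitely many similarity classes. It also
shows that Theorem~\ref{th:tori} cannot be obtained from Witt indices alone: for even $n\ge 22$
the groups $\Spin(h_i)$ have the same rank over all fields, but lie in pairwise different motivic
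genera. Theorem~\ref{th:tori} falls short of the general expectation of~\cite{CRR}. We prove
nothing about the motivic genus for smaller Witt index, for other algebras with involution, or
for exceptional groups.

\medskip
All forms below are non-degenerate, and $\HH$ is the hyperbolic plane. A hermitian form $h$ over
$C$ has a diagonalization with coefficients in $k$; we denote the diagonal quadratic form with
these coefficients by the same letter. Until the proof of Theorem~\ref{th:motives}, $\nu$ is the
norm form of $C$, so that $\nu\otimes h$ is the quadratic form $v\mapsto h(v,v)$. By Jacobson's
theorem, $\nu\otimes h$ determines the hermitian form $h$~\cite[Ch.~10, \S 1]{Sch}. If $C\ne k$,
we fix a quadratic field extension $\ell$ of $k$ inside $C$.

By a {\it Laurent field} over $k$ we mean a field $F=k((z_1))\ldots((z_r))$. Modulo squares, an
element of $F^\times$ is equal to $ug$, where $u\in k^\times$ and $g$ is a uniquely determined
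square-free monomial in the $z_i$. We call $g$ the {\it type} of the element. By Springer's
theorem~\cite[Ch.~6, \S 2]{Sch}, for each type $g$ there is a $W(k)$-linear map of Witt groups
$$
\partial_g\colon W(F)\to W(k),\qquad
\partial_g\la ug\ra=\la u\ra,\qquad \partial_g\la ug'\ra=0\quad (g'\ne g).
$$

Let $A$ be the algebra of $C$-endomorphisms of the space of $h$, with the adjoint involution
$\sigma$ and centre $Z$. Set $\fs=\{X\in A\mid\sigma(X)=-X\}$ and $K=k(\fs)$. The {\it generic
maximal torus} $T$ is the centralizer in $G_K$ of the generic element of $\fs$.

If $C=k$ and $n-2w\le 2$, then $G$ is quasi-split. An inner form of the same $k$-rank is then
quasi-split too, and Theorem~\ref{th:tori} is clear. This covers $n=6$ and $n=8$, so we assume
that $n\ge 10$ when $C=k$. Then any inner form $G'$ of $G$ is the simply connected group of a
central simple $Z$-algebra with involution $(A',\sigma')$, of the same degree and type as
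$(A,\sigma)$~\cite[\S 26]{KMRT}.

For a field $F\supset k$, call a subalgebra $L$ of $A_F$ or $A'_F$ {\it admissible} if it is
\'etale of rank $\deg A$ over $Z_F$, is stable under the involution, and its fixed subalgebra $E$
satisfies $\dim_FL=2\dim_FE$. The centralizer of a maximal torus is admissible, as one sees over
a separable closure. The first step of the next proof is a version of the isogeny theorem for
generic tori of Prasad and Rapinchuk~\cite[\S 4]{PR1}.

\begin{lem}\label{lem:embed}
Suppose that $T$ is isomorphic to a maximal torus $T'$ of $G'_K$. Let $F\supset k$ be an infinite
field, and set
$$
\hat F=F((\varepsilon_1))\ldots((\varepsilon_m)),\qquad m=\dim\fs.
$$
Then for any admissible $L_0\subset A_F$, the algebra with involution $L_0\otimes_F\hat F$ is
$Z$-linearly isomorphic to an admissible subalgebra of $A'_{\hat F}$.
\end{lem}
\begin{proof}
Let $L\subset A_K$ and $L'\subset A'_K$ be the centralizers of $T$ and $T'$. Restricting
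homomorphisms $L\to K_s$ to $T$ identifies the Galois set $\Hom_K(L,K_s)$ with the subset
$\Omega=\{\pm e_i\}$ of the character lattice $P$ of $T$, where the $e_i$ are the standard
weights. The involution acts on $\Omega$ as $-1$. Since $G$ is simply connected, $P$ is the
weight lattice of type $D_r$ with $r\ge 5$, of type $A_{n-1}$, or of type $C_n$. In each case
$\Omega$ is exactly the set of shortest non-zero vectors of $P$. The same description applies to
$L'$, with $\Omega'\subset P'$.

The image of the Galois group of $K$ in the automorphism group of $P$ contains the Weyl group.
Indeed, over $k_s$ the pairs consisting of a regular semisimple element of $\fs$ and a Borel
subgroup containing its centralizer form an irreducible variety, and this variety is a Galois
cover of an open subset of $\fs$ with the Weyl group as its group.

The isomorphism $T\cong T'$ gives a Galois-equivariant isomorphism $P\cong P'$. The scalar
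product of $P'$ is Galois-invariant, so its pull-back to $P$ is invariant under the Weyl group.
It is therefore a multiple of the scalar product of $P$. The two lattices have the same covolume,
so the factor is $1$. Hence $\Omega$ is mapped onto $\Omega'$, and $L\cong L'$ as $K$-algebras
with involution. In the unitary case $L=E\otimes_kZ$ and $L'=E'\otimes_kZ$, where $E$ and $E'$
are the fixed algebras, and we extend the isomorphism $E\cong E'$ by $Z$-linearity.

Over $F_s$ the involution permutes the primitive idempotents of $L_0$ without fixed points. As
$F$ is infinite, $L_0$ therefore contains a skew element $X_0$ with separable reduced
characteristic polynomial. Choose a basis $v_1,\ldots,v_m$ of $\fs$, and set
$$
R=F[[\varepsilon_1,\ldots,\varepsilon_m]]\subset\hat F,\qquad X=X_0+\sum_i\varepsilon_iv_i.
$$
The coordinates of $X$ are algebraically independent over $k$. They define an embedding
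$K\to\hat F$ which takes the generic element of $\fs$ to $X$. The algebra $Z_R[X]$ is a finite
\'etale $R$-algebra with involution, with closed fibre $L_0$. Since $R$ is a complete local ring,
it is isomorphic to $L_0\otimes_FR$. Therefore
$$
L_0\otimes_F\hat F\cong L\otimes_K\hat F\cong L'\otimes_K\hat F.\qedhere
$$
\end{proof}

Let $E$ be an \'etale $F$-algebra, $L$ a quadratic \'etale $E$-algebra with its standard
involution, and $c\in E^\times$. Define a quadratic form over $F$ by
$$
q(L,c)=\begin{cases}
\Tr_{E/F}\bigl(c\cdot N_{L/E}\bigr)&\text{if }C=k,\\
\nu\otimes\Tr_{E/F}\la c\ra&\text{if }C\ne k.
\end{cases}
$$
The following description of tori by trace forms is standard, cf.~\cite{PR2}.

\begin{lem}\label{lem:trace}
Let $F\supset k$ be a field such that $C_F$ is a division algebra, and let $(V,f)$ be a hermitian
space of rank $n$ over $C_F$.

{\rm (i)} If $L\subset\End_{C_F}(V)$ is admissible for the adjoint involution of $f$, then
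$\nu\otimes f\cong q(L,c)$ for some $c\in E^\times$.

{\rm (ii)} Conversely, suppose that $\nu\otimes f\cong q(L,c)$, where $L=E\otimes_k\ell$ if
$C\ne k$. Then $L$ embeds in $\End_{C_F}(V)$ as an admissible subalgebra.
\end{lem}
\begin{proof}
(i) Set $B=L$ if $C=k$, and $B=C\otimes_kE$ otherwise. Since $L$ is a maximal \'etale subalgebra,
a dimension count over each factor of $E$ shows that $V$ is a free $B$-module of rank one. The
trace pairing of $E/F$ is non-degenerate and $E$ consists of self-adjoint operators. Hence the
quadratic form $v\mapsto f(v,v)$ is the composite of $\Tr_{E/F}$ with the form $v\mapsto f_B(v,v)$
for a hermitian form $f_B$ of rank one over $B$. Such a form is $\la c\ra$ with $c\in E^\times$.

(ii) Equip $B$ with the hermitian form over $C_F$ whose value at $(x,x)$ is
$\Tr_{E/F}(c\bar xx)$. It is isometric to $f$ by Jacobson's theorem. The algebra $L\subset B$
acts on $B$ by left multiplication, and the adjoint involution induces the standard involution
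on $L$.
\end{proof}

\begin{lem}\label{lem:ram}
Let $F$ be a Laurent field over $k$. Let $a_1,\ldots,a_r\in F^\times$, $r\ge 0$, be elements whose
types are independent modulo squares, and set $E=F(\sqrt{a_1},\ldots,\sqrt{a_r})$. Then for any
$c\in E^\times$ the form $\Tr_{E/F}\la c\ra$ is either hyperbolic or similar to
$\la 1,a_1\ra\otimes\ldots\otimes\la 1,a_r\ra$.
\end{lem}
\begin{proof}
The natural valuation of $F$ is henselian with residue field $k$, and $E/F$ is totally ramified.
The value group of $E$ is generated by that of $F$ and the values of the $\sqrt{a_i}$. Units with
residue $1$ are squares. So modulo squares $c=c_0\mu$, where $c_0\in F^\times$ and $\mu$ is a
product of some of the $\sqrt{a_i}$.

If $\mu=1$, the form is $2^rc_0\la 1,a_1\ra\otimes\ldots\otimes\la 1,a_r\ra$. Otherwise some
automorphism $\tau$ of $E/F$ sends $\mu$ to $-\mu$. The trace of $\la c_0\mu\ra$ to the fixed
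field of $\tau$ is a binary form which vanishes at $1$. It is hyperbolic, and so is its trace
to $F$.
\end{proof}

We now cut an isotropic form into small pieces which cannot be rescaled independently. Let
$N=2s+2$, $s\ge 0$, and $x_1,\ldots,x_N\in k^\times$. For independent variables
$t_0,\ldots,t_s$ set
\begin{align*}
\varphi_1&=\la x_1,\ t_0\ra,\\
\varphi_{2i}&=\la x_{2i},\ -t_{i-1},\ t_i,\ -x_{2i}t_{i-1}t_i\ra&&(1\le i\le s),\\
\varphi_{2i+1}&=\la x_{2i+1},\ x_{2i}t_{i-1}t_i\ra&&(1\le i\le s),\\
\varphi_N&=\la x_N,\ -t_s\ra.
\end{align*}
We have $\varphi_j\cong x_j\pi_j$, where $\pi_j$ is a Pfister form $\la 1,a_j\ra$ or
$\la 1,a_j\ra\otimes\la 1,b_j\ra$ whose slots have independent types. For $1\le i\le s$ one takes
$a_{2i}=-x_{2i}t_{i-1}$ and $b_{2i}=x_{2i}t_i$. In particular, the entries of any one $\varphi_j$
have pairwise different types.

The non-trivial types which occur are $t_i$, $0\le i\le s$, and $t_{i-1}t_i$, $1\le i\le s$. Each
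occurs in exactly two of the forms, and the two entries are opposite. Call these two forms
{\it adjacent}. Thus $\varphi_1$ is adjacent to $\varphi_2$, and for $1\le i\le s$ the form
$\varphi_{2i}$ is adjacent to $\varphi_{2i+1}$ and $\varphi_{2i+2}$. The adjacency graph is a
tree with $N$ vertices, and
\begin{equation}\label{eq:sum}
\varphi_1\perp\ldots\perp\varphi_N\cong\la x_1,\ldots,x_N\ra\perp(N-1)\HH.
\end{equation}

\begin{lem}\label{lem:rigid}
Let $F$ be a Laurent field over $k$ whose variables include $t_0,\ldots,t_s$. Let $q$ be a
quadratic form over $k$ whose anisotropic part has dimension $N\dim\nu$. Suppose that
$$
q_F=\sum_{j\in J}\nu\otimes c_j\varphi_j\quad\text{in }W(F)
$$
for some $J\subseteq\{1,\ldots,N\}$ and $c_j\in F^\times$. Then
$q=\nu\otimes u\la x_1,\ldots,x_N\ra$ in $W(k)$ for some $u\in k^\times$.
\end{lem}
\begin{proof}
We have $\partial_1(q_F)=q$, and $\partial_g(q_F)=0$ for $g\ne 1$. Each $c_j\varphi_j$ has at
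most one entry of type $1$, so $\partial_1(\nu\otimes c_j\varphi_j)$ is zero or a scalar multiple
of $\nu$. The assumption on $q$ forces $J=\{1,\ldots,N\}$, and forces every $c_j\varphi_j$ to
have an entry of type $1$.

Let this entry be $c_jy_j$, where $y_j$ is an entry of $\varphi_j$. Write $c_jy_j=u_jx_j$ modulo
squares, with $u_j\in k^\times$. Every non-zero value of a Pfister form is a similarity factor of
it, so $\varphi_j\cong y_j\pi_j$. Hence
$$
c_j\varphi_j\cong u_jx_j\pi_j\cong u_j\varphi_j,
$$
and we can replace all $c_j$ by the constants $u_j$.

Let $\varphi_j$ and $\varphi_l$ be adjacent, with entries $yg$ and $-yg$, where $y\in k^\times$
and $g\ne 1$ is a type. Applying $\partial_g$ gives $\nu\otimes\la yu_j,-yu_l\ra=0$, that is,
$u_j\nu\cong u_l\nu$. Since the graph is connected, $u_j\nu\cong u_1\nu$ for all $j$. Applying
$\partial_1$ now gives
$$
q=\sum_j u_jx_j\nu=\nu\otimes u_1\la x_1,\ldots,x_N\ra.\qedhere
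$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tori}]
We first show that $A'$ is a matrix algebra over $C$. Suppose that $F\supset k$ is infinite,
$Z_F$ is a field, and some admissible subalgebra of $A_F$ has a direct factor isomorphic to
$Z_F$. By Lemma~\ref{lem:embed}, $A'_{\hat F}$ has a maximal \'etale subalgebra with a direct
factor $Z_{\hat F}$, so it is split. The Brauer group of a field injects into that of a Laurent
field over it. Hence $A'_F$ is split.

If $C=k$, take $F=k((t))$ and decompose $h$ into binary forms, one of them hyperbolic. If $C$ is
a quadratic extension, take $F=k((t))$ and diagonalize $h$. In both cases the previous paragraph
shows that $A'$ is split. If $C$ is a quaternion algebra, let $F$ be the function field of its
conic. Then $(A_F,\sigma)$ is a matrix algebra with the standard symplectic involution, and its
diagonal subalgebra is admissible. So $A'_F$ is split, and by Witt's theorem $A'$ is either split
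or Brauer equivalent to $C$. In the first case $G'$ would have $k$-rank $n>w$, which is excluded.

Thus in all cases $G'$ is the group of a hermitian form $h'$ of rank $n$ over $C$. The $k$-rank
of such a group is the Witt index, so $h'$ has Witt index $w$. Set $N=n-2w$. If $N=0$, both forms
are hyperbolic. Otherwise $N=2s+2$ with $s\ge 0$, and the hypothesis reads $w\ge N-1$. Let
$\la x_1,\ldots,x_N\ra$ be the anisotropic part of $h$, and set $F=k((t_0))\ldots((t_s))$.
By~\eqref{eq:sum},
\begin{equation}\label{eq:dec}
h_F\cong\varphi_1\perp\ldots\perp\varphi_N\perp(w-N+1)\HH.
\end{equation}

We attach a pair $E_j\subset L_j$ to each $\varphi_j$. If $C\ne k$, let $E_j$ be $F(\sqrt{a_j})$
or $F(\sqrt{a_j},\sqrt{b_j})$, according as $\varphi_j$ has dimension $2$ or $4$, and let
$L_j=E_j\otimes_k\ell$. If $C=k$, let $E_j$ be $F$ or $F(\sqrt{b_j})$ respectively, and let
$L_j=E_j(\sqrt{-a_j})$. Then $q(L_j,c)$ is $\nu\otimes\Tr_{E_j/F}\la c\ra$ in the first case and
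$\la 1,a_j\ra\otimes\Tr_{E_j/F}\la c\ra$ in the second. In both cases
$$
q\bigl(L_j,\ x_j/[E_j:F]\bigr)\cong\nu\otimes\varphi_j.
$$
To each remaining hyperbolic plane in~\eqref{eq:dec} we attach the pair $E_*=F$, $L_*=F\times F$
if $C=k$, and the pair $E_*=F\otimes_k\ell$, $L_*=E_*\otimes_k\ell$ otherwise. The form
$q(L_*,c)$ is hyperbolic of dimension $2\dim\nu$, for every $c$ and over every extension of $F$.
Indeed, $N_{L_*/E_*}$ is hyperbolic in the first case, and $\nu_{E_*}$ is hyperbolic in the
second.

By Lemma~\ref{lem:trace}~(ii), the product
$$
L_0=L_1\times\ldots\times L_N\times L_*^{\,w-N+1}
$$
is an admissible subalgebra of $A_F$. By Lemma~\ref{lem:embed}, $L_0\otimes_F\hat F$ is an
admissible subalgebra of $A'_{\hat F}$. The field $\hat F$ is a Laurent field over $k$, so
$C_{\hat F}$ is a division algebra. Lemma~\ref{lem:trace}~(i) gives elements
$d_j\in(E_j\otimes_F\hat F)^\times$ such that
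$$
(\nu\otimes h')_{\hat F}=\sum_{j=1}^Nq(L_j\otimes_F\hat F,\ d_j)\quad\text{in }W(\hat F).
$$
By Lemma~\ref{lem:ram}, the $j$-th summand is either hyperbolic or similar to
$\nu\otimes\varphi_j$. The anisotropic part of $\nu\otimes h'$ has dimension $N\dim\nu$. So
Lemma~\ref{lem:rigid} shows that $\nu\otimes h'$ and $\nu\otimes uh$ are Witt equivalent for some
$u\in k^\times$. They have the same dimension, hence are isometric. By Jacobson's theorem
$h'\cong uh$, and therefore $G'\cong G$.
\end{proof}

\begin{proof}[Proof of the corollary]
Groups with the same maximal $k$-tori have the same $k$-rank. So any $G'$ in the motivic genus of
$G$ satisfies the hypotheses of Theorem~\ref{th:tori}.

For the second claim we use~\cite[Theorem~1.3]{CRR}: if $k$ is finitely generated of
characteristic $\ne 2$, every element of $\gen_{k(z)}(G_{k(z)})$ is obtained by base change from
an element of $\gen_k(G)$. Since $\dim\fs\le\dim G+1$, we can view $F$ as a purely transcendental
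extension of $K=k(\fs)$. Removing the variables one at a time, we find that any element of
$\gen_F(G_F)$ has the form $G'_F$, where $G'\in\gen_k(G)$ and $G'_K\in\gen_K(G_K)$.
Theorem~\ref{th:tori} applies again.
\end{proof}

The proof of Theorem~\ref{th:motives} uses half-neighbors, that is, complementary subforms of
equal dimension in a Pfister form. Non-similar half-neighbors are due to Izhboldin and Hoffmann,
see~\cite{Ho,I2}; we include an explicit pair for completeness. The device of placing one form
inside infinitely many Pfister forms goes back to the work of Karpenko and Merkurjev on Chow
groups of quadrics~\cite{KM}.

\begin{proof}[Proof of Theorem~\ref{th:motives}]
Set $k'=k_0(a,b,c,d)$, with four independent variables, and
$$
\varphi=\la 1,\ b,\ cd,\ bcd,\ a,\ ab,\ ac,\ ad\ra.
$$
Let $M$ be the group of order $16$ generated by $a,b,c,d$ modulo squares, and let $S\subset M$ be
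the set of entries of $\varphi$. Let $\psi$ be the diagonal form whose entries are the other
eight square-free monomials. Then
$$
\varphi\perp\psi\cong\la 1,a\ra\otimes\la 1,b\ra\otimes\la 1,c\ra\otimes\la 1,d\ra.
$$
Every element of $M$ is a product of two elements of $S$. Indeed, products of two of the last
four entries give $1,b,c,d,bc,bd,cd$; we have $bcd=1\cdot bcd$; and the first four entries,
multiplied by $a$ and by $ac$, give all monomials divisible by $a$. So no translate of $S$ is
equal to $M\setminus S$.

Let $F$ be any Laurent field over $k_0$ whose variables include $a,b,c,d$. By Springer's theorem
$\nu\otimes\psi$ is anisotropic over $F$. The set of types $g$ with $\partial_g\ne 0$ is $S$ for
$\nu\otimes\varphi$, and $M\setminus S$ for $\nu\otimes\psi$. Multiplying a form by a scalar
translates this set. Hence
\begin{equation}\label{eq:nonsim}
\nu\otimes\varphi\ \text{ and }\ \nu\otimes\psi\ \text{ are not similar over }F.
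\end{equation}

Let $Y$ be the $k'$-variety of pairs consisting of a point $(y_1,\ldots,y_4)\in\mathbb G_m^4$ and
an isometric embedding of $\varphi$ into $\la 1,y_1\ra\otimes\ldots\otimes\la 1,y_4\ra$. \'Etale
locally on $\mathbb G_m^4$ it is a product with the Stiefel variety $\SO_{16}/\SO_8$, so $Y$ is
smooth and geometrically integral. The orthogonal complement of $\varphi$ is a non-degenerate
quadratic bundle $\Psi$ of rank $8$ on $Y$. There is a point $p\in Y(k')$ over $(a,b,c,d)$ with
$\Psi_p\cong\psi$. For $y_1=-1$ the Pfister form is hyperbolic, hence isometric to
$\varphi\perp-\varphi$. So there is also a point $p'\in Y(k')$ with $\Psi_{p'}\cong-\varphi$.

Set $k_r=k'(Y^r)$ for $r\ge 1$, and $k=\bigcup_rk_r$. Let $\psi_i$ be the form over $k_i$
obtained from $\Psi$ by the $i$-th projection, and set
$$
h_i=(\psi_i)_k\perp\tfrac{n-8}2\,\HH.
$$
The form $(\nu\otimes\varphi)\perp(\nu\otimes\psi_i)$ is a Pfister form, so over any extension of
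$k$ it is anisotropic or hyperbolic. In the first case both summands are anisotropic. In the
second case $\nu\otimes\psi_i\cong-\nu\otimes\varphi$. Thus the Witt index of $\nu\otimes\psi_i$
always equals that of $\nu\otimes\varphi$. This proves the third property.

Now take $i\ne j$ and any $r\ge\max(i,j)$. Choose a point of $Y^r(k')$ whose $i$-th coordinate is
$p$ and whose $j$-th coordinate is $p'$. The completed local ring at this point is a power series
ring $k'[[\varepsilon_1,\ldots,\varepsilon_e]]$. It yields an embedding of $k_r$ into the Laurent
field
$$
F=k_0((a))((b))((c))((d))((\varepsilon_1))\ldots((\varepsilon_e)).
$$
A non-degenerate form over this power series ring is determined by its closed fibre. Hence over
$F$ we have $\psi_i\cong\psi$ and $\psi_j\cong-\varphi$. It follows that $\nu\otimes\psi_i$ is
anisotropic over $k_r$, and by~\eqref{eq:nonsim} it is not similar to $\nu\otimes\psi_j$ over
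$k_r$. Since $r$ is arbitrary, both statements hold over $k$. The form $\nu\otimes\psi_i$ is
therefore the anisotropic part of $\nu\otimes h_i$, and Witt cancellation gives the first two
properties.

Finally, two smooth quadrics of positive dimension are isomorphic only if their forms are
similar. By Vishik's criterion~\cite[Theorem~4.18]{V} (see also~\cite{K}), the quadrics of two
forms of the same dimension have isomorphic Chow motives if and only if the forms have the same
Witt index over every field extension.
\end{proof}

The forms $h_1,\ldots,h_r$ are defined over $k_r$ and have the same properties there. So even
over finitely generated fields, the number of similarity classes in a motivic equivalence class
is not bounded in terms of the dimension.

\begin{thebibliography}{KMRT}

\bibitem[CRR]{CRR} V.~I.~Chernousov, A.~S.~Rapinchuk, I.~A.~Rapinchuk, {\it Simple algebraic
groups with the same maximal tori, weakly commensurable Zariski-dense subgroups, and good
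reduction}, arXiv:2112.04315.

\bibitem[Ho]{Ho} D.~W.~Hoffmann, {\it Similarity of quadratic forms and half-neighbors},
J. Algebra {\bf 204} (1998), 255--280.

\bibitem[I1]{I1} O.~T.~Izhboldin, {\it Motivic equivalence of quadratic forms}, Doc. Math.
{\bf 3} (1998), 341--351.

\bibitem[I2]{I2} O.~T.~Izhboldin, {\it Motivic equivalence of quadratic forms. II}, Manuscripta
Math. {\bf 102} (2000), 41--52.

\bibitem[K]{K} N.~A.~Karpenko, {\it Criteria of motivic equivalence for quadratic forms and
central simple algebras}, Math. Ann. {\bf 317} (2000), 585--611.

\bibitem[KM]{KM} N.~A.~Karpenko, A.~S.~Merkurjev, {\it Chow groups of projective quadrics},
Leningrad Math. J. {\bf 2} (1991), 655--671.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, {\it The book of
involutions}, AMS Colloquium Publications {\bf 44}, 1998.

\bibitem[PR1]{PR1} G.~Prasad, A.~S.~Rapinchuk, {\it Weakly commensurable arithmetic groups and
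isospectral locally symmetric spaces}, Publ. Math. IH\'ES {\bf 109} (2009), 113--184.

\bibitem[PR2]{PR2} G.~Prasad, A.~S.~Rapinchuk, {\it Local-global principles for embedding of
fields with involution into simple algebras with involution}, Comment. Math. Helv. {\bf 85}
(2010), 583--645.

\bibitem[Sch]{Sch} W.~Scharlau, {\it Quadratic and Hermitian forms}, Grundlehren Math. Wiss.
{\bf 270}, Springer, 1985.

\bibitem[V]{V} A.~Vishik, {\it Motives of quadrics with applications to the theory of quadratic
forms}, in: Geometric methods in the algebraic theory of quadratic forms, Lecture Notes in Math.
{\bf 1835}, Springer, 2004, 25--101.

\end{thebibliography}

\end{document}
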